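# The Arnold–Liouville Theorem for $C^0$-Commuting Hamiltonians.

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, and let $f=(H_1,\ldots,H_n)$ be smooth with $\{H_i,H_j\}=0$. Near a compact connected regular level set, the Arnold–Liouville theorem ([3], [7]) provides three things:

1. The level sets are Lagrangian tori.
2. The periods of a primitive of $\omega$ are coordinates on the space of level sets. These are the action coordinates, and they define an integral affine structure.
3. There are angle coordinates, which identify $f$ symplectically with the projection $T^n\times{\bf R}^n\to{\bf R}^n$.

Cardin and Viterbo [5] discovered that commutation makes sense for continuous functions. Such functions *$C^0$-commute* if they are uniform limits of smooth functions whose brackets tend uniformly to zero. The problem addressed here is how much of (1)–(3) remains true for these systems. The classical proof starts from the action of ${\bf R}^n$ generated by the $H_i$, and continuous functions have no Hamiltonian vector fields. The same difficulty arises for continuous fibrations with Lagrangian fibres, which occur in mirror symmetry [6] and in weak KAM theory.

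The closest earlier work is that of Arnaud and Xue [1], who proved a version of the theorem for $C^1$ Hamiltonians. In an appendix they compare several notions of $C^0$ integrability, and show under non-degeneracy hypotheses that the level sets are continuous Lagrangian graphs. Massart and Sorrentino [17] showed that the torus is the only closed surface carrying a $C^0$-integrable Tonelli Hamiltonian. Butler and Sorrentino [4] keep smoothness and drop commutation, again for Tonelli Hamiltonians. Arnaud and Zavidovique [2] showed that (3) fails for continuous foliations, even when $n=1$.

To my knowledge (1) and (2) have remained open for continuous systems. We prove both in every dimension when the level sets are differentiable submanifolds, assuming no differentiability of $f$ and no convexity. Suppose the components of $f$ $C^0$-commute. In place of a regular value, take a connected open set $B\subseteq{\bf R}^n$ over which $f$ is a topological fibre bundle, with fibre a closed connected $n$-manifold. Then:

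* If the level sets over $B$ are $C^1$ submanifolds, they are all homeomorphic to $T^n$. It is enough that a non-meagre set of them be $C^1$ (Theorem 3.5).
* If they are $C^\infty$ submanifolds, they are all Lagrangian, and their periods are continuous action coordinates (Proposition 4.2 and Theorem 4.4).

The replacement for the ${\bf R}^n$-action is found in §§1 and 2. Two disjoint Lagrangians which are $C^1$-close differ by a nowhere vanishing closed 1-form. A small sphere in $B$ therefore gives a sphere of flows on one fibre, each with a closed 1-form positive along it. These flows need not commute. Nevertheless they define an exponential map to the free abelian cover of the fibre which is proper and of degree one, and this forces the fibre to be a torus. Baire's theorem supplies the $C^1$-closeness.

In §3 we pass from commutation to the Lagrangian condition, using the energy–capacity inequality. Action coordinates are the subject of §4. In §5 we show that the result of §2 on Lagrangian fibres is sharp in one respect: there are bi-Lipschitz trivial Lagrangian fibrations with fibres of any genus $g\ge2$, each fibre smooth away from finitely many points.

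Two things are not settled here. One is the case of $C^0$-commuting functions whose level sets are only topological manifolds. The other is whether the tori can be exotic when $n\ge4$.

*Convention.* Manifolds are second countable, and closed manifolds are non-empty. A continuous 1-form is *closed* if it is locally the differential of a $C^1$ function. We write $L_b=f^{-1}(b)$.

## §1. Recognising a Torus.

A closed manifold with $n$ pointwise independent closed 1-forms, $n$ being its dimension, is a torus (see Tischler [22]). We need a non-linear version of this. Recall that a closed manifold homotopy equivalent to $T^n$ is homeomorphic to it. This is [11] for $n\ge5$ and [9], §11.5, for $n=4$. For $n=3$ it follows from [23] and the Poincaré conjecture [18].

**Theorem 1.1.** *Let $N$ be a closed connected smooth $n$-manifold, $n\ge2$, and let $V_u$, $u\in S^{n-1}$, be a continuous family of continuous vector fields on $N$. Suppose that*

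1. *for each $u$ there is a continuous closed 1-form $\beta$ with $\beta(V_u)>0$ everywhere;*
2. *for some $x_0\in N$, the map $u\mapsto V_u(x_0)\in T_{x_0}N-\{0\}$ has degree $\pm1$.*

*Then $N$ is homeomorphic to $T^n$.*

Proof. By compactness there are compact sets $C_1,\ldots,C_m$ covering $S^{n-1}$, closed forms $\beta_1,\ldots,\beta_m$ and $\epsilon>0$ such that $\beta_i(V_u)>\epsilon$ for $u\in C_i$. These inequalities and condition (2) survive a small uniform perturbation. So we may assume $V_u(x)$ is smooth in $(u,x)$.

Let $\hat N\to N$ be the covering with group $H_1(N,{\bf Z})/\text{torsion}\cong{\bf Z}^k$. On $\hat N$ we have $\beta_i=dh_i$. Choose $\hat x_0$ over $x_0$, let $\phi_u^t$ be the lifted flow of $V_u$, and define a continuous map
$$e:{\bf R}^n\to\hat N,\qquad e(tu)=\phi_u^t(\hat x_0)\quad(t\ge0).$$
For $u\in C_i$,
$$h_i(e(tu))-h_i(\hat x_0)\ge\epsilon t.$$
Hence $e$ is proper, and $e^{-1}(\hat x_0)=\{0\}$.

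Lift $e$ to a map $\tilde e$ into the universal cover $\tilde N$, and put $\tilde x_0=\tilde e(0)$. Then $\tilde e$ is also proper, and $\tilde e^{-1}(\tilde x_0)=\{0\}$. Since $\tilde N$ is orientable, $\tilde e$ has a degree, equal to its local degree at $0$. In a chart centred at $\tilde x_0$ we have
$$\tilde e(tu)=tV_u(x_0)+O(t^2)$$
uniformly in $u$. By (2) the degree is $\pm1$.

In particular $\tilde e$ is surjective. But it misses every point over $\hat x_0$ other than $\tilde x_0$. Thus $\tilde N=\hat N$ and $\pi_1(N)={\bf Z}^k$.

By Poincaré duality, every homology class of $\tilde N$ has the form $a\cap[\tilde N]$ with $a\in H^*_c(\tilde N,{\bf Z})$, and
$$a\cap[\tilde N]=\pm\,\tilde e_*(\tilde e^*a\cap[{\bf R}^n]).$$
So $\tilde N$ is acyclic. Being simply connected, it is contractible. Therefore $N$ is homotopy equivalent to $T^k$, and mod 2 homology shows $k=n$. $\bullet$

The next statement applies to the foliations by continuous Lagrangian graphs considered in [1] and [17]. It involves no Hamiltonian.

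**Corollary 1.2.** *Let $N$ be a closed connected $n$-manifold. Let $\alpha_c$ be a continuous family of continuous closed 1-forms on $N$, parametrised by the closed unit ball of ${\bf R}^n$, with pairwise disjoint graphs. Then $N$ is homeomorphic to $T^n$.*

Proof. We may assume $n\ge2$. For $|u|=1$, let $V_u$ be dual to $\alpha_u-\alpha_0$ in some metric, and take $\beta=\alpha_u-\alpha_0$. The map $c\mapsto\alpha_c(x_0)$ is a continuous injection of the ball into an $n$-dimensional vector space, so it has local degree $\pm1$. This gives condition (2). $\bullet$

## §2. Continuous Lagrangian Fibrations.

Until the end of §4 we work in the following setting.

**Assumption 2.1.** *$(M,\omega)$ is a symplectic manifold of dimension $2n$, $B$ is a topological $n$-manifold, and $f:M\to B$ is a continuous map. Each fibre $L_b$ is a closed connected topological $n$-manifold.*

A closed $C^1$ submanifold $L\subseteq M$ has a $C^1$ tubular neighbourhood. By this we mean a smooth vector bundle $E\to N$ together with a $C^1$ diffeomorphism of $E$ onto a neighbourhood of $L$, taking the zero section to $L$. We identify $E$ with its image, and fix metrics and a connection in order to measure sections.

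**Lemma 2.2.** *Let $A\subseteq B$ be a non-meagre set such that $L_c$ is a $C^1$ submanifold for all $c\in A$. Then there are $b\in A$ and a tubular neighbourhood $E\to N$ of $L_b$ with the following property. For every $\delta>0$ there are a non-empty open set $O\subseteq B$ and continuous sections $s_c$ of $E$, $c\in O$, such that*

1. *the map $(x,c)\mapsto s_c(x)$ is a homeomorphism $N\times O\to f^{-1}(O)$, and $s_c(N)=L_c$;*
2. *for all $c$ in some dense subset $O'\subseteq O$, we have $c\in A$, $s_c$ is $C^1$, and $\|s_c\|_{C^1}<\delta$.*

Proof. There are only countably many closed smooth manifolds. After shrinking $A$, we may therefore assume that each $L_c$, $c\in A$, is the image of a $C^1$ embedding $i_c$ of one fixed manifold $N$.

The space $C^1(N,M)$ has a countable base. Call a basic open set $W$ *thin* if $\{c\in A\mid i_c\in W\}$ is nowhere dense. Since $A$ is not meagre, there is $b\in A$ such that $i_b$ lies in no thin set. Choose a tubular neighbourhood $E\to N$ of $L_b$.

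Given $\delta$, let $A_\delta$ be the set of $c\in A$ for which $L_c$ is the graph of a $C^1$ section of norm less than $\delta$. It contains every $c\in A$ with $i_c$ close enough to $i_b$. So the interior $O$ of its closure is non-empty. Put $O'=A_\delta\cap O$.

Let ${\cal K}$ be the uniform closure of the set of sections of $C^1$ norm less than $\delta$. It is compact by the Arzelà–Ascoli theorem. Suppose that $c_j\to c$ in $O$, and that $L_{c_j}$ is the graph of $t_j\in{\cal K}$. If $t$ is a limit point of the $t_j$, then $t(N)\subseteq L_c$ by continuity of $f$. By invariance of domain $t(N)$ is open in $L_c$. It is also closed, so $t(N)=L_c$.

Taking $c_j\in O'$ shows that every $L_c$, $c\in O$, is the graph of a section $s_c\in{\cal K}$, which is of course unique. Taking arbitrary $c_j\in O$ then shows that $s_c$ depends continuously on $c$. The map in (1) is thus a continuous bijection. Its inverse is given by the bundle projection and $f$. $\bullet$

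**Theorem 2.3.** *Suppose $L_c$ is a $C^1$ Lagrangian submanifold for a non-meagre set of $c\in B$. Then over some non-empty open subset of $B$, $f$ is a trivial bundle with fibre $T^n$. In particular, if $B$ is connected and $f$ is a fibre bundle, then every fibre is homeomorphic to $T^n$.*

Proof. Apply Lemma 2.2 to the given set. It suffices to show that $N$ is homeomorphic to $T^n$, and we may assume $n\ge2$.

For a $C^1$ section $s$ of $E$, define a pairing between $E_x$ and $T_xN$ by
$$Q_s(v,w)=\omega_{s(x)}(v,Ds(w)),$$
where $v$ is regarded as a vertical tangent vector. Because the zero section is Lagrangian, $Q_0$ is non-degenerate. So there is a continuous bundle isomorphism $\Theta:E\to TN$ with $Q_0(v,\Theta v)=|v|^2$. Choose $\delta$ so small that
$$Q_s(v,\Theta v)\ge|v|^2/2\quad\text{whenever }\|s\|_{C^1}<\delta,$$
and take the corresponding $O$ and $O'$.

For $a,c\in O'$, put $s^t=(1-t)s_a+ts_c$, and define a continuous 1-form on $N$ by
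$$\beta_{a,c}(w)=\int_0^1Q_{s^t}(s_c-s_a,w)\,dt.$$
Its integral over a loop $\gamma$ is the symplectic area of the cylinder swept out by the loops $s^t\circ\gamma$. If $\gamma$ bounds a disc $D$, then this cylinder and the discs $s_a(D)$, $s_c(D)$ together form a boundary. The two discs have area zero, since $L_a$ and $L_c$ are Lagrangian. By Stokes' theorem the integral vanishes, so $\beta_{a,c}$ is closed. Moreover, pointwise on $N$,
$$\beta_{a,c}\big(\Theta(s_c-s_a)\big)\ge\tfrac12|s_c-s_a|^2,\qquad|\beta_{a,c}|\le C,\tag{2.1}$$
with $C$ independent of $a$ and $c$.

Fix $a\in O'$, and choose coordinates on $O$ centred at $a$ whose range contains the closed unit ball. For $|u|=1$, put
$$V_u=\Theta(s_u-s_a).$$
Distinct fibres are disjoint, so $|s_u-s_a|$ has a positive minimum on $N$. If $c\in O'$ is close enough to $u$, then (2.1) gives $\beta_{a,c}(V_u)>0$ everywhere. This is condition (1) of Theorem 1.1. Condition (2) holds because $c\mapsto s_c(x_0)\in E_{x_0}$ is a continuous injection. $\bullet$

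## §3. $C^0$-Commuting Hamiltonians.

In this section $B$ is open in ${\bf R}^n$ and $f=(H_1,\ldots,H_n)$.

**Definition 3.1.** *The components of $f$ **$C^0$-commute** if there are smooth maps $f_k=(H_1^k,\ldots,H_n^k):M\to{\bf R}^n$ such that $f_k\to f$ and $\{H_i^k,H_j^k\}\to0$, uniformly on compact sets.*

For $n=2$ this is the definition of [5], with uniform convergence required only on compact sets. For smooth functions, the rigidity of the bracket is proved in [5] and [8] by comparing flows in a bi-invariant metric, and the rigidity of coisotropic submanifolds in [12] is related. We use the same kind of comparison, in the following form.

**Theorem 3.2.** (Lalonde–McDuff [13]) *In any symplectic manifold, suppose the time-$t$ map of a compactly supported Hamiltonian $G$, possibly time-dependent, displaces a symplectically embedded closed ball of radius $\rho$. Then $\int_0^t(\max G_s-\min G_s)\,ds\ge\pi\rho^2/2$.*

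For a subspace $P\subseteq{\bf R}^{2n}$, let $\Pi$ denote orthogonal projection onto $P^\perp$.

**Lemma 3.3.** *Let $P$ be an $n$-dimensional subspace which is not Lagrangian. There is $\eta>0$, depending only on $P$, with the following property. Suppose $f:M\to B$ is proper and its components $C^0$-commute. Identify a neighbourhood of a point $z_0\in M$ with an open subset of ${\bf R}^{2n}$ by a Darboux chart. Then no continuous map $q:B\to P^\perp$ satisfies*
$$|q(f(z))-\Pi(z)|\le\eta|z-z_0|\quad\text{for all }z\text{ near }z_0.\tag{3.1}$$

Proof. Since $P$ is not Lagrangian, there is a linear function $\ell$ vanishing on $P$ whose constant Hamiltonian vector field $X$ is not in $P$. Normalise it by $|\Pi X|=1$. Put $C=|X|=\|\ell\|\ge1$ and $\eta=1/(50C^2)$.

Suppose $q$ exists. We may assume $z_0=0$. For small $\rho$, let $W$ and $W'$ be the closed balls about $0$ of radii $\rho$ and $6C\rho$, and put $t=4\rho$. On $W'$ we have
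$$|q\circ f-\Pi|\le6C\eta\rho<\rho/2.$$
So $|q\circ f|<3\rho/2$ on $W$, while $|q\circ f|>5\rho/2$ on $W+tX$. Hence the compact sets $f(W)$ and $f(W+tX)$ are disjoint.

Choose a smooth compactly supported function $g$ on $B$ with $|g-\ell\circ q|\le\eta\rho$ on $f(W')$. Since $\ell=\ell\circ\Pi$, we get $|g\circ f-\ell|\le7C^2\eta\rho$ on $W'$.

Let $K\subseteq B$ be a compact neighbourhood of $f(W')\cup{\rm supp}\,g$. Define $G_k=g\circ f_k$ on the compact set $f^{-1}(K)$, and $G_k=0$ elsewhere. For large $k$ this function is smooth, and $\{H_i^k,G_k\}\to0$ uniformly. So its flow $\phi_k$ satisfies $f\circ\phi_k^t\to f$ uniformly. Fix $k$ so large that
$$\phi_k^t(W)\cap(W+tX)=\emptyset,\qquad|G_k-\ell|\le8C^2\eta\rho\ \text{ on }W'.$$

Let $\chi:M\to[0,1]$ be smooth, supported in $W'$, and equal to $1$ near the ball of radius $5C\rho$. Put
$$G'=\chi\ell+(1-\chi)G_k.$$
The flow $\psi$ of $G'$ satisfies $\psi^t(W)=W+tX$. Thus $(\phi_k^t)^{-1}\psi^t$ displaces $W$. It is generated by $(G'-G_k)\circ\phi_k^s$, so Theorem 3.2 gives
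$$\pi\rho^2/2\le2t\max|G'-G_k|\le64C^2\eta\rho^2=1.28\,\rho^2.$$
This is a contradiction. $\bullet$

**Proposition 3.4.** *If the components of $f$ $C^0$-commute, then the set of $c\in B$ for which $L_c$ is a $C^1$ submanifold but not Lagrangian is meagre.*

Proof. If not, apply Lemma 2.2 to this set. Choose $x_0\in L_b$ where the tangent space $P$ is not Lagrangian, and a Darboux chart about $x_0$. Let $\eta$ be given by Lemma 3.3.

Trivialise $E$ near $x_0$. Its embedding becomes a $C^1$ local diffeomorphism $\Phi(x,v)$ into ${\bf R}^{2n}$, with $\Phi(0,0)=x_0$ and $\Pi\,D_x\Phi(0,0)=0$. Let $\kappa$ be a Lipschitz constant for $\Phi^{-1}$ near $x_0$. If $\delta$ and $r$ are small enough, then for every $c\in O'$ the map
$$x\mapsto\Pi\,\Phi(x,s_c(x))$$
has Lipschitz constant at most $\eta/\kappa$ on $|x|\le r$. By continuity the same holds for every $c\in O$.

Put $q(c)=\Pi\,\Phi(0,s_c(0))$, and let $z_0=\Phi(0,s_a(0))$ for some $a\in O$. Every $z$ near $z_0$ has the form $\Phi(x,s_c(x))$, with $c=f(z)\in O$ and $|x|\le\kappa|z-z_0|$. So (3.1) holds. Also $f$ is proper over $O$, by Lemma 2.2 (1). This contradicts Lemma 3.3. $\bullet$

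**Theorem 3.5.** *Let $f:M\to B\subseteq{\bf R}^n$ satisfy Assumption 2.1, and suppose its components $C^0$-commute.*

1. *If $B$ is connected, $f$ is a fibre bundle, and a non-meagre set of fibres are $C^1$ submanifolds, then every fibre is homeomorphic to $T^n$.*
2. *If all fibres are $C^1$ submanifolds, then $f$ is a bundle with fibre $T^n$ over a dense open subset of $B$.*

Proof. In (1), Proposition 3.4 shows that a non-meagre set of fibres are $C^1$ and Lagrangian, so Theorem 2.3 applies. For (2), use the same two results over each non-empty open subset of $B$. $\bullet$

*Remark 3.6.* Compactness of the fibres cannot be omitted from Lemma 3.3. Consider the following variant of a well-known example of Polterovich. On $\{p_2>0\}\subseteq{\bf R}^4$, the functions
$$q_1+\sqrt{2p_2/k}\,\cos kq_2,\qquad p_1+\sqrt{2p_2/k}\,\sin kq_2$$
commute exactly. They converge to $q_1$ and $p_1$, whose level sets are symplectic.

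## §4. Action Coordinates.

We now assume that $f$ is a topological fibre bundle and that every fibre is a $C^\infty$ submanifold. No regularity transverse to the fibres is assumed. We need three known results.

**Theorem 4.1.**

1. (Wall [24], §15A) *A smooth closed manifold homotopy equivalent to $T^d$, $d\ge5$, has a finite cover diffeomorphic to $T^d$.*
2. (Laudenbach–Sikorav [16]) *Let $L$ be a closed connected submanifold of half the dimension of a symplectic manifold. If $L$ is not Lagrangian and its normal bundle has a nowhere zero section, then some Hamiltonian vector field is nowhere tangent to $L$.*
3. (Gromov [10]) *A closed exact Lagrangian submanifold of the cotangent bundle of a closed manifold meets the zero section.*

Put $d=n+4$. By (1), if $L$ is a smooth homotopy $n$-torus, then $L\times T^4$ is finitely covered by the standard $T^d$.

Proposition 3.4 says nothing about a meagre set of fibres. We deal with these by the strategy of [16], using the passage to the universal cover from [14].

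**Proposition 4.2.** *If $B\subseteq{\bf R}^n$ and the components of $f$ $C^0$-commute, then every fibre is Lagrangian.*

Proof. We may assume that $B$ is a ball and $f$ is trivial. Each fibre is then a deformation retract of $M$, and is homeomorphic to $T^n$ by Theorem 3.5. Put $M'=M\times T^*T^4$ and $L'_c=L_c\times T^4$.

Suppose $L_b$ is not Lagrangian. By Theorem 4.1 (2), there are a compactly supported Hamiltonian $G$ on $M'$ and $\tau>0$ such that the time-$\tau$ map of $G$ displaces a neighbourhood of $L'_b$. By Proposition 3.4, this neighbourhood contains some $L'_c$ which is Lagrangian. It therefore contains a Weinstein disc bundle $W$ about $L'_c$.

The map $\pi_1(W)\to\pi_1(M')$ is an isomorphism. So the preimage $\tilde W$ of $W$ in the universal cover of $M'$ is the universal cover of $W$. By Theorem 4.1 (1), $\tilde W$ contains a copy of $\{(x,p)\in T^*{\bf R}^d\mid|p|<\epsilon\}$ for some $\epsilon>0$. Using the maps $(x,p)\mapsto(Rx,p/R)$, we find symplectic balls of every radius in $\tilde W$.

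Each such ball is displaced by the lift of $G$. Cut this lift off outside the compact set swept out by the ball. We obtain a displacement with energy at most $2\tau\max|G|$, whatever the radius. This contradicts Theorem 3.2. $\bullet$

The next lemma is a special case of a result of Lalonde and Sikorav [15]. We include the argument.

**Lemma 4.3.** *Any two closed exact Lagrangians $\Lambda,\Lambda'\subseteq T^*T^d$ intersect.*

Proof. Use coordinates $(u,v;\xi,\zeta)$ on $T^*(T^d\times T^d)$, and let
$$\Gamma=\{(x-x',\,x';\,p,\,p-p')\mid(x,p)\in\Lambda,\ (x',p')\in\Lambda'\}.$$
On $\Gamma$ we have $\xi\,du+\zeta\,dv=p\,dx-p'dx'$, so $\Gamma$ is a closed exact Lagrangian.

If $\Lambda\cap\Lambda'=\emptyset$, then $\Gamma$ misses $\{u\in\Delta,\ \zeta=0\}$ for a small open disc $\Delta$ about $0$. Choose a function $h(u)$ with all its critical points in $\Delta$. Scale it so that $|dh|>\max_\Gamma|\xi|$ outside $\Delta$. Then $\Gamma$ misses the graph of $dh$, so $\Gamma-dh$ misses the zero section. This contradicts Theorem 4.1 (3). $\bullet$

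Now suppose all fibres are Lagrangian, and allow $B$ to be any topological $n$-manifold. Let $D\subseteq B$ be an open ball over which $f$ is trivial. Each fibre over $D$ is a deformation retract of $f^{-1}(D)$, so $\omega=d\lambda$ on $f^{-1}(D)$. Define
$$y:D\to H^1(f^{-1}(D),{\bf R})$$
by requiring $y(c)$ to restrict to $[\lambda|_{L_c}]$ on $L_c$. By Theorem 2.3 the target has dimension $n$. In an integral basis, the components of $y(c)$ are the periods of $\lambda$ on $L_c$.

**Theorem 4.4.** *The map $y$ is a local homeomorphism. These maps define an integral affine structure on $B$.*

Proof. Fix $b\in D$. Identify a neighbourhood $W\subseteq f^{-1}(D)$ of $L_b$ with a disc bundle in $T^*L_b$, and let $\lambda_0$ be the canonical primitive of $\omega$ there. The closed form $\lambda-\lambda_0$ has class $y(b)$. For $c$ near $b$ we have $L_c\subseteq W$, and $[\lambda_0|_{L_c}]$ is the restriction of $y(c)-y(b)$.

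Multiply by the zero section of $T^*T^4$, and lift along a finite cover $T^d\to L_b\times T^4$. We obtain pairwise disjoint closed Lagrangians
$$\Lambda_c\subseteq T^*T^d=T^d\times{\bf R}^d.$$
They lie in any given neighbourhood of the zero section once $c$ is close enough to $b$. Let $a(c)\in H^1(T^d,{\bf R})={\bf R}^d$ be the pull-back of $y(c)-y(b)$. This pull-back is an injective linear map, and the translate $\Lambda_c-a(c)$ is exact.

By Theorem 4.1 (3), $\Lambda_c$ contains a point with momentum $a(c)$. Hence $a(c)\to0$ as $c\to b$, and $y$ is continuous at $b$. (This step is Sikorav's argument from [20].)

If $a(c)=a(c')$ with $c\ne c'$, then $\Lambda_c-a(c)$ and $\Lambda_{c'}-a(c)$ are disjoint and exact, contrary to Lemma 4.3. So $y$ is injective near $b$. As $b$ was arbitrary, $y$ is a local homeomorphism by invariance of domain.

Changing $\lambda$ adds a constant to $y$, and changing the integral basis acts by $GL(n,{\bf Z})$. So the transition maps lie in $GL(n,{\bf Z})\ltimes{\bf R}^n$. $\bullet$

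**Corollary 4.5.** *Suppose a closed connected symplectic manifold $M$ is a topological fibre bundle over a manifold $B$, with connected smooth Lagrangian fibres. Then $\pi_1(M)$ is infinite.*

Proof. The developing map is a local homeomorphism from the universal cover of $B$ to ${\bf R}^n$, so this cover is not compact. Thus $\pi_1(B)$ is infinite, and it is a quotient of $\pi_1(M)$. $\bullet$

*Remark 4.6.* Angle coordinates need not exist, as the following example of the type given in [2] shows. Foliate $T^*S^1$ by the circles $p=c+\frac12|c|\cos x$. The conditional measures of area on the leaves are $(1\pm\frac12\cos x)\,dx$, according to the sign of $c$, and they jump at $c=0$. So no area-preserving homeomorphism straightens this foliation. Products give examples in every dimension which satisfy the hypotheses of this section.

## §5. Lipschitz Fibres.

We end by showing that "$C^1$" cannot be replaced by "Lipschitz" in Theorem 2.3. The singularity we use is the simplest of the Lagrangian cones of Schoen and Wolfson [19].

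**Theorem 5.1.** *For every $g\ge2$ there are a closed symplectic 4-manifold $M$ and a bi-Lipschitz trivial bundle $f:M\to T^2$ whose fibres have genus $g$. Each fibre is a Lipschitz graph, smooth and Lagrangian away from $2g-2$ points. The local components of $f$ are Lipschitz, and their Poisson bracket vanishes almost everywhere.*

Proof. Let $\sigma$ be the flat area form on $T^2$. Let $\varphi:\Sigma\to T^2$ be a double cover branched over $2g-2$ points, so that $\Sigma$ has genus $g$. Near a ramification point write $\varphi=z^2$, using a flat coordinate on $T^2$. Change the smooth structure of $\Sigma$ there by declaring $\sqrt2\,|z|z=re^{i\theta}$ to be a smooth coordinate. Then
$$\varphi(re^{i\theta})=\frac r{\sqrt2}\,e^{2i\theta},\qquad\varphi^*\sigma=r\,dr\wedge d\theta.$$
So $\varphi$ is Lipschitz, and $\varphi^*\sigma$ extends to a smooth area form $\tau$ on $\Sigma$. Put
$$M=\Sigma\times T^2,\qquad\omega=\tau-\sigma,\qquad f(x,w)=w-\varphi(x).$$
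The map $(x,w)\mapsto(x,f(x,w))$ is a bi-Lipschitz trivialisation. The fibres are the graphs of $\varphi+c$. Away from the ramification points, $\omega$ restricts on them to $\tau-\varphi^*\sigma=0$. There $f$ is a smooth submersion with Lagrangian fibres, so its components commute. $\bullet$

Multiplying by a linear Lagrangian fibration of $T^{2n-4}$ gives examples with fibre $\Sigma\times T^{n-2}$ for every $n\ge2$. One might hope that Theorem 5.1 also contradicts the Lipschitz analogue of Theorem 3.5. It does not, because commutation almost everywhere does not imply $C^0$-commutation. To see this we twist $\omega$ by a 2-form from the base, as in [7].

**Proposition 5.2.** *In the example above, the components of $f$ do not $C^0$-commute over any open disc in $T^2$.*

Proof. Suppose they do, with approximations $f_k$. Let $\sigma_0$ be a 2-form of integral one with compact support in the disc. As in Lemma 3.3, cut off $f_k^*\sigma_0$ to obtain a closed 2-form $\theta_k$ on $M$ for large $k$. Then $\theta_k\wedge\theta_k=0$, and $\theta_k\wedge\omega\to0$ uniformly. Hence for any $R$ and all large $k$, the forms $\omega+t\theta_k$ with $|t|\le R$ are symplectic. They all have the same canonical class $K$.

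Now $b^+(M)=2g+1>1$. Taubes [21] proved that $K\cdot[\omega']\ge0$ for every symplectic form $\omega'$ with canonical class $K$ on a closed 4-manifold with $b^+>1$. So
$$K\cdot[\omega]+t\,K\cdot[\theta_k]\ge0\qquad(|t|\le R).$$
But $K$ is Poincaré dual to $\pm(2g-2)[\{x\}\times T^2]$, and $f$ has degree one on $\{x\}\times T^2$. Thus $K\cdot[\theta_k]=\pm(2g-2)$ for large $k$. Taking $R$ large gives a contradiction. $\bullet$

This leaves the two questions mentioned in the introduction.

**Question 5.3.** *Does Theorem 3.5 (1) hold with no differentiability assumption on the fibres?*

**Question 5.4.** *Can an exotic torus be a fibre in Theorem 2.3?*

## Bibliography

[1] Arnaud, M.-C., and Xue, J., "A $C^1$ Arnol'd-Liouville Theorem," arXiv:1612.08755.

[2] Arnaud, M.-C., and Zavidovique, M., "Actions of Symplectic Homeomorphisms/Diffeomorphisms on Foliations by Curves in Dimension 2," *Ergodic Theory Dynam. Systems*, **43** (2023), 794–826.

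[3] Arnold, V. I., *Mathematical Methods of Classical Mechanics*, 2nd edition, Springer-Verlag, 1989.

[4] Butler, L., and Sorrentino, A., "Weak Liouville-Arnol'd Theorems and Their Implications," *Comm. Math. Phys.*, **315** (2012), 109–133.

[5] Cardin, F., and Viterbo, C., "Commuting Hamiltonians and Hamilton-Jacobi Multi-time Equations," *Duke Math. J.*, **144** (2008), 235–284.

[6] Castaño-Bernard, R., and Matessi, D., "Semi-global Invariants of Piecewise Smooth Lagrangian Fibrations," arXiv:math/0603498.

[7] Duistermaat, J., "On Global Action-Angle Coordinates," *Comm. Pure Appl. Math.*, **33** (1980), 687–706.

[8] Entov, M., and Polterovich, L., "$C^0$-Rigidity of Poisson Brackets," *Contemp. Math.*, **512** (2010), 25–32.

[9] Freedman, M., and Quinn, F., *Topology of 4-Manifolds*, Princeton University Press, 1990.

[10] Gromov, M., "Pseudo Holomorphic Curves in Symplectic Manifolds," *Invent. Math.*, **82** (1985), 307–347.

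[11] Hsiang, W.-C., and Wall, C. T. C., "On Homotopy Tori II," *Bull. London Math. Soc.*, **1** (1969), 341–342.

[12] Humilière, V., Leclercq, R., and Seyfaddini, S., "Coisotropic Rigidity and $C^0$-Symplectic Geometry," *Duke Math. J.*, **164** (2015), 767–799.

[13] Lalonde, F., and McDuff, D., "The Geometry of Symplectic Energy," *Ann. of Math.*, **141** (1995), 349–371.

[14] Lalonde, F., and Polterovich, L., "Symplectic Diffeomorphisms as Isometries of Hofer's Norm," *Topology*, **36** (1997), 711–727.

[15] Lalonde, F., and Sikorav, J.-C., "Sous-variétés lagrangiennes et lagrangiennes exactes des fibrés cotangents," *Comment. Math. Helv.*, **66** (1991), 18–33.

[16] Laudenbach, F., and Sikorav, J.-C., "Hamiltonian Disjunction and Limits of Lagrangian Submanifolds," *Internat. Math. Res. Notices* (1994), 161–168.

[17] Massart, D., and Sorrentino, A., "Differentiability of Mather's Average Action and Integrability on Closed Surfaces," *Nonlinearity*, **24** (2011), 1777–1793.

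[18] Morgan, J., and Tian, G., *Ricci Flow and the Poincaré Conjecture*, American Mathematical Society, 2007.

[19] Schoen, R., and Wolfson, J., "Minimizing Area Among Lagrangian Surfaces: The Mapping Problem," *J. Differential Geom.*, **58** (2001), 1–86.

[20] Sikorav, J.-C., "Rigidité symplectique dans le cotangent de $T^n$," *Duke Math. J.*, **59** (1989), 759–763.

[21] Taubes, C. H., "More Constraints on Symplectic Forms from Seiberg-Witten Invariants," *Math. Res. Lett.*, **2** (1995), 9–13.

[22] Tischler, D., "On Fibering Certain Foliated Manifolds over $S^1$," *Topology*, **9** (1970), 153–154.

[23] Waldhausen, F., "On Irreducible 3-Manifolds Which Are Sufficiently Large," *Ann. of Math.*, **87** (1968), 56–88.

[24] Wall, C. T. C., *Surgery on Compact Manifolds*, 2nd edition, American Mathematical Society, 1999.
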